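\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}\newcommand{\A}{\mathcal A}\newcommand{\OO}{\mathcal O}
\newcommand{\cH}{\mathcal H}\newcommand{\one}{\mathbf 1}
\newcommand{\m}{\mathfrak m}\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}\newcommand{\q}{\mathfrak q}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\ev}{ev}
\title{On the structure of the torsion in the universal\\ ordinary distribution of a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

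\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
We compute the torsion of every level subgroup of the universal ordinary
distribution of an imaginary quadratic field. For a number field with infinitely
many units, every finite abelian group is a direct summand of the universal
distribution. Thus $\Q$ is the only number field for which it is torsion-free.
We determine its isomorphism type for all quadratic and all complex cubic fields.
\end{abstract}

\section{Introduction}

By a theorem of Kubert \cite{Ku}, the universal ordinary distribution on $\Q$ is
a free abelian group. Every number field $K$ has an analogous group $\A$, the
union of finitely generated level subgroups $\A_\m$. Yin \cite{Y} proved that the
rank of $\A_\m$ is the order of the ray class group $G_\m$, and that only primes
dividing this order can occur in the torsion. Belliard and Oukhaba \cite{BO}
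refined this criterion by means of the inertia groups. For $K$ imaginary
quadratic, with $w$ roots of unity and class number $h$, and for $\m$ prime to
$w$ with $s\ge1$ prime factors, they showed that $\#\Tor(\A_\m)$ divides
$w^{(2^{s-1}-s)h}$. They also found levels with $s=3$ at which the torsion is not
zero. We know of no later improvement of these results.

In this article we replace that bound by an exact formula. Under the same
hypotheses,
\[
\Tor(\A_\m)\simeq(\Z/w\Z)^{2^{s-1}-s},
\]
whatever the class number. Theorem \ref{levels} gives the structure for every
$\m$, prime to $w$ or not. For an arbitrary number field we bound $\Tor(\A_\m)$
from above and from below (Theorem \ref{bounds}). The bounds give its exact
exponent when the group $E$ of totally positive units is cyclic.

We then settle the question, raised in \cite{BO}, of the existence of torsion
over a general $K$. Put $\A^1=\bigcap_{n\ge1}n\A$. If $K$ is neither $\Q$ nor
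imaginary quadratic, then
\[
\A/\A^1\simeq\bigoplus_{n\ge0}(\Z/n\Z)^{(\mathbb N)}
\]
(Theorem \ref{summands}), so Kubert's theorem holds for no field other than $\Q$.
Finally we compute $\A^1$ for real quadratic and complex cubic fields
(Theorem \ref{ulm}), where the class group does play a role. This determines the
group $\A$ whenever $E$ is cyclic. For the remaining fields we do not determine
$\A^1$.

Our method is to write $\A$ as a group of coinvariants of functions on the finite
adeles, and to evaluate these functions at $0$. The double complex used for this
is modelled on the one with which Anderson \cite{An} computed sign-cohomology over
$\Q$ and over function fields. Oukhaba \cite{Ou} applied Anderson's method to the
cohomology of signed distributions over imaginary quadratic fields.

\section{Notation and adelic formalism}

We use the following notation. The letter $\ell$ always denotes a prime number.
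\begin{list}{}{}
\item $\OO$ := the ring of integers of $K$, with completions $\OO_\p\subset K_\p$
and valuations $v_\p$.
\item $\Gamma$ := the group of totally positive elements of $K^\times$, and
$E:=\Gamma\cap\OO^\times$.
\item $P$ := a complement of $E$ in $\Gamma$. We identify it with the free abelian
group $\Gamma/E$ of narrowly principal ideals.
\item $P_S$ := the group of elements of $P$ that are units outside a set $S$ of
primes. It is a direct summand of $P$, of rank $\#S$.
\item $J$ := the group of finite ideles, $U:=\prod_\p\OO_\p^\times$, and
$\pi_\p\in J$ a uniformizer of $K_\p$.
\item $U_\n$ := the kernel of $U\to(\OO/\n)^\times$, and $E(\n):=E\cap U_\n$.
\item $K_\n$ := the narrow ray class field modulo $\n$, and $G_\n:=\Gal(K_\n/K)$.
\item $T_\p(\n)$ := the inertia group of $\p$ in $G_\n$.
\item $A\{\ell\}$ := the $\ell$-primary part of the torsion subgroup $\Tor(A)$ of
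an abelian group $A$.
\item $\D$ := $\Q_\ell/\Z_\ell$.
\end{list}
We identify $G_\n$ with $J/\Gamma U_\n$, so that $\pi_\p$ corresponds to the
Frobenius $\sigma_\p$ for $\p\nmid\n$.

Let $C_\p$ be the group of locally constant functions $K_\p\to\Z$ with compact
support, and $C_{\p,e}$ the subgroup fixed by $1+\p^e\OO_\p$, for $e\ge1$. The
analogous group $C$ on the finite adeles is the restricted tensor product of the
$C_\p$ with respect to the characteristic functions $1_{\OO_\p}$. Put
$\one=\bigotimes1_{\OO_\p}$. The group $J$ acts on $C$ by $a1_X=1_{aX}$, and
evaluation at $0$, written $\ev$, is $J$-invariant. Put
\[
C_\m=C^{U_\m},\qquad V_\m=\bigotimes_{\p^e\|\m}C_{\p,e}.
\]
We embed $V_\m$ in $C_\m$ by tensoring with the $1_{\OO_\p}$, $\p\nmid\m$.
For an open subgroup $U'_\p$ of $\OO_\p^\times$ we have
\begin{equation}\label{local}
C_\p^{U'_\p}=\Z\,1_{\OO_\p}\oplus\Z[K_\p^\times/U'_\p],
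\end{equation}
and the second summand is the kernel of $\ev$.

The next lemma is an adelic form of Kubert's freeness theorem. For a similar
statement, due to Spie\ss, see \cite[Lemma 5.3]{CD}.

\begin{lemma}\label{free}
Let $U''\subset U'$ be open subgroups of $U$ that are products of local
subgroups. Then $C^{U'}$ and $C^{U''}/C^{U'}$ have finite filtrations with
quotients of the form $\Z[J]\otimes_{\Z[U]}M$, where $M$ is $\Z$-free. This
remains true if finitely many primes are omitted from $C$, $J$ and $U$.
The modules $C^{U'}$, $C/C^{U'}$ and $C$ are free over $\Z[P]$.
\end{lemma}
\begin{proof}
The $\OO_\p^\times$-invariants of $C_\p$ have the basis $\pi_\p^n1_{\OO_\p}$,
$n\in\Z$, so they are induced from the $\OO_\p^\times$-module $\Z$. By
\eqref{local}, $C_\p^{U''_\p}/C_\p^{U'_\p}$ is induced from the group of functions
on $\OO_\p^\times/U''_\p$ modulo those on $\OO_\p^\times/U'_\p$, which is
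$\Z$-free. Tensor products give the filtrations. Their quotients are
$\Z[P]$-free because $P$ acts freely on $J/U$. Finally, $C$ is the union of an
increasing sequence of modules $C^{U''}$ starting with $C^{U'}$.
\end{proof}

If a free abelian group $Q$ acts trivially on $A$, then
$H_*(Q,A)=\Lambda^*Q\otimes A$. For $\omega\in\Lambda^*Q$ and a $Q$-fixed element
$f$ of any module, we write $\omega\otimes f$ for the resulting homology class of
$Q$, or of a group containing $Q$.

\begin{lemma}\label{residue}
Let $U'_\p$ be open in $\OO_\p^\times$ and put $Y=\OO_\p^\times/U'_\p$. Let
$Q=\langle\pi\rangle\times Q'$ be a subgroup of $P$ with $v_\p(\pi)>0$ and
$v_\p(Q')=0$. Let $A$ be an abelian group and
$\omega,\eta\in\Lambda^*Q'\otimes A$. Consider the map
\[
\ev:H_*(Q,C_\p^{U'_\p}\otimes A)\longrightarrow\Lambda^*Q\otimes A .
\]
\begin{itemize}
\item[(a)] If $Q'\to Y$ is trivial, then $\omega+\pi\wedge\eta$ lies in the image
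if and only if $\eta=0$.
\item[(b)] Suppose that $Q'=\langle b\rangle\times Q''$, where $b$ generates $Y$
and $Q''\to Y$ is trivial. Write $\eta=\eta_0+b\wedge\eta_1$ with
$\eta_i\in\Lambda^*Q''\otimes A$. Then $\omega+\pi\wedge\eta$ lies in the image if
and only if $\eta_1=0$ and $\#Y\cdot\eta_0=0$.
\end{itemize}
\end{lemma}
\begin{proof}
The image is the kernel of the connecting homomorphism. By \eqref{local} its target is
\[
H_*(Q,A[K_\p^\times/U'_\p])=H_*(Q',A[K_\p^\times/\pi^{\Z}U'_\p])
=H_*(Q',A[Y])^{v_\p(\pi)}.
\]
The function $1_{\OO_\p}$ is fixed by $Q'$, and $(1-\pi)1_{\OO_\p}$ is the
characteristic function of a fundamental domain for $\pi$ in $K_\p^\times$. So each
component of the image of $\omega+\pi\wedge\eta$ is $\pm\eta\otimes\nu$, where
$\nu=\sum_{y\in Y}y$. This gives (a). For (b), use the K\"unneth formula together
with $H_0(\langle b\rangle,A[Y])=A$ and $H_1(\langle b\rangle,A[Y])=A\nu$.
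\end{proof}

\section{The universal ordinary distribution on $K$}

We use the presentation of \cite[Th\'eor\`eme 2.1]{BO}. The group $\A$ has
generators $[\n,\sigma]$, for $\n$ a nonzero integral ideal and $\sigma\in G_\n$.
For each prime $\p$ it has the relations
\[
\sum_{\tau\in G_{\n\p},\ \tau\mapsto\sigma}[\n\p,\tau]=
\begin{cases}
[\n,\sigma]&\text{if }\p\mid\n,\\
[\n,\sigma]-[\n,\sigma_\p^{-1}\sigma]&\text{if }\p\nmid\n.
\end{cases}
\]
The level group $\A_\m$ is the subgroup of $\A$ generated by the $[\n,\sigma]$
with $\n\mid\m$. The group $G=\varprojlim G_\n$ acts on $\A$.

\begin{theorem}\label{adelic}
There is an isomorphism $\A\simeq H_0(P,C^E)$ under which $\A_\m$ is the image of
$H_0(P,C_\m^E)$. An idele acts as the inverse of its Artin symbol.
\end{theorem}
\begin{proof}
Let $\widetilde\A$ be the group with generators $\langle\n,a\rangle$, for
$a\in J/EU_\n$, and relations
\begin{equation}\label{lifted}
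\sum_{u\in EU_\n/EU_{\n\p}}\langle\n\p,au\rangle=
\begin{cases}
\langle\n,a\rangle&\text{if }\p\mid\n,\\
\langle\n,a\rangle-\langle\n,a\pi_\p\rangle&\text{if }\p\nmid\n.
\end{cases}
\end{equation}
The group $EU_\n/EU_{\n\p}$ is the kernel of $G_{\n\p}\to G_\n$. Hence
$\langle\n,a\rangle\mapsto[\n,a^{-1}]$ identifies $H_0(P,\widetilde\A)$ with $\A$.

Put $B_\n=1+\n\widehat\OO$. The set $U_\n B_{\n\p}$ is $B_\n$ if $\p\mid\n$, and
$B_\n\setminus\pi_\p B_\n$ otherwise. So $\langle\n,a\rangle\mapsto1_{aEB_\n}$
defines a map $\widetilde\A\to C^E$. A ball in $K_\p$ has the form $a\OO_\p$ if it
contains $0$, and the form $a(1+\p^e\OO_\p)$ with $e\ge1$ if it does not. Thus, for
a fractional ideal $\mathfrak b$, each coset of $\mathfrak b\widehat\OO$ equals
$aB_\n$ for a unique $\n$ and a unique $a\in J/U_\n$, and then $a\n=\mathfrak b$.
Call $a\n$ the modulus of $\langle\n,a\rangle$. The generators of modulus
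$\mathfrak b$ therefore map bijectively to a basis of the
$\mathfrak b\widehat\OO$-periodic functions in $C^E$. By \eqref{lifted}, each of
them is a sum of generators of modulus $\mathfrak b\p$. So every element of
$\widetilde\A$ is a combination of generators of a single modulus, and
$\widetilde\A\to C^E$ is bijective.

It remains to see that the functions $1_{aEB_\n}$ with $\n\mid\m$ span $C_\m^E$.
This group is spanned by the characteristic functions of the sets $aEU_\m B_\n$,
with $\n$ arbitrary. With $\mathfrak d=\gcd(\m,\n)$, such a function equals
$\prod_{\p\mid\n,\ \p\nmid\m}(1-\pi_\p)\,1_{aEB_{\mathfrak d}}$.
\end{proof}

\section{On the torsion of $\A_\m$}

\begin{proposition}\label{torsion}
We have $\Tor(\A)=H_1(P,C/C^E)$, and $\Tor(\A_\m)$ is the image of
$H_1(P,C_\m/C_\m^E)$ in this group. The quotient $\A/\Tor(\A)$ is free.
\end{proposition}
\begin{proof}
Let $W$ be a subgroup of finite index of $E$. Lemma \ref{free} gives an exact sequence
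\begin{equation}\label{exact}
0\to H_1(P,C_\m/C_\m^W)\to H_0(P,C_\m^W)\to H_0(P,C_\m)
\end{equation}
whose last term is $\Z$-free. The trace for the finite group $W/(W\cap U_\m)$
shows that the first term is torsion. So it is the torsion subgroup of the
middle term. Take $W=E$ and pass to the limit. We obtain the formula for
$\Tor(\A)$, and an embedding of $\A/\Tor(\A)$ in the free group $H_0(P,C)$.
The map $H_0(P,C_\m)\to H_0(P,C)$ is injective by Lemma \ref{free}. Hence an
element of $H_0(P,C_\m^E)$ whose image in $\A$ is torsion is itself torsion.
\end{proof}

Let $\widehat W$ be the profinite completion of $W$. For a discrete
$\widehat W$-module $V$, consider the truncated complex of continuous cochains
\[
D_W(V):\quad V/V^W\to\mathrm{Map}(\widehat W,V)\to\mathrm{Map}(\widehat W^2,V)\to\cdots,
\]
in degrees $0,1,2,\dots$. Its cohomology is zero in degree $0$ and is
$H^q(\widehat W,V)$ in degree $q\ge1$. It also vanishes in degree $1$ if $V$ is a
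filtered union of permutation modules, as are $C$, $C_\m$, $V_\m$ and $\Z$.
We write $D$ for $D_E$.

If a subgroup $Q$ of $P$ acts on $V$ and commutes with $W$, we form the
hyperhomology $\HH_j(Q,D_W(V))$, using direct sums in the total complex. It
commutes with filtered limits in $Q$ and $V$, and for $Q$ of finite rank it is
computed with a bounded Koszul complex. So the usual spectral sequence arguments
apply. The cohomology of degree $q$ contributes to $\HH_1$ through $H_{q+1}(Q,-)$.

For $V=C$ or $C_\m$, the terms of $D_W(V)$ of positive degree are flat over
$\Z[P]$. They contribute only to the $\HH_j$ with $j<0$, so
\begin{equation}\label{hyper}
H_1(P,V/V^W)=\HH_1(P,D_W(V)).
\end{equation}
For $V=\Z$, the K\"unneth formula gives a canonical decomposition
\begin{equation}\label{kunneth}
\HH_1(Q,D_W(\Z))=\bigoplus_{q\ge2}\Lambda^{q+1}Q\otimes H^q(\widehat W,\Z).
\end{equation}
We identify $H^2(\widehat E,\Z)$ with $\Hom(E,\Q/\Z)$. Evaluation at $0$, followed
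by projection on the term $q=2$, defines a homomorphism
\[
\kappa:\Tor(\A)\longrightarrow\Lambda^3P\otimes\Hom(E,\Q/\Z).
\]

From now on we write $\m=\q_1\cdots\q_s$, where the $\q_i=\p_i^{e_i}$ are powers
of distinct primes, and we put $S=\{\p_1,\dots,\p_s\}$.

\begin{theorem}\label{bounds}
Let $K$ be any number field and let $\m\ne(1)$.
\begin{itemize}
\item[(a)] $\Tor(\A_\m)$ is killed by the integer
$\prod_i\#T_{\p_i}(\m)\big/[K_\m:K_{(1)}]$.
\item[(b)] $\Tor(\A_\m)$ is killed by $[E:E(\m/\q_i\q_j)]$ for all $i\ne j$.
\item[(c)] Let $X$ be the character group of $E/E(\q_1)\cdots E(\q_s)$. There is a
homomorphism $\Lambda^3P_S\otimes X\to\Tor(\A_\m)$ whose composite with $\kappa$
is the natural inclusion. In particular $X^{\binom s3}$ embeds in $\Tor(\A_\m)$.
\end{itemize}
\end{theorem}
\begin{proof}
If $H_0(P,C_\m^W)$ is torsion-free, the trace from $W$ to $E$ shows that $[E:W]$
kills the torsion of $H_0(P,C_\m^E)$. By Proposition \ref{torsion} it then kills
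$\Tor(\A_\m)$.

(a) Take $W=\prod_iE(\m/\q_i)$. The group $WU_\m$ is a product of local subgroups,
so $C_\m^W$ is $\Z[P]$-free. Moreover
\[
\#T_{\p_i}(\m)=\frac{\#(\OO/\q_i)^\times}{[E(\m/\q_i):E(\m)]},\qquad
[K_\m:K_{(1)}]=\frac{\#(\OO/\m)^\times}{[E:E(\m)]},
\]
and $W/E(\m)$ is the direct product of the $E(\m/\q_i)/E(\m)$. So $[E:W]$ is the
stated integer.

(b) Take $W=E(\m/\q_i\q_j)$ and $Q=P_{\{\p_i,\p_j\}}$. Write
$C_\m=V_{\q_i\q_j}\otimes C'$. As $W$ acts trivially on $C'$, we have
$D_W(C_\m)=D_W(V_{\q_i\q_j})\otimes C'$. By Lemma \ref{free}, the $P$-module $C'$
has a finite filtration whose quotients are induced from $\Z$-free $Q$-modules
$M$. The complex $D_W(V_{\q_i\q_j})\otimes M$ has cohomology only in degrees
$\ge2$, and $Q$ has rank $2$. So $\HH_1(Q,-)$ vanishes on it. Shapiro's lemma gives
$\HH_1(P,D_W(C_\m))=0$, and we conclude by \eqref{exact} and \eqref{hyper}.

(c) Let $\chi\in X$ and consider $\chi\cup\one\in H^2(\widehat E,V_\m)$. The group
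$E/E(\q_i)$ acts freely on $(\OO/\q_i)^\times$. Hence $(1-\pi_{\p_i})\one$ is the
trace from $E(\q_i)$ to $E$ of an $E(\q_i)$-invariant element of $V_\m$. Since
$\chi$ is trivial on $E(\q_i)$, the projection formula gives
$\chi\cup(1-\pi_{\p_i})\one=0$. So $\chi\cup\one$ is fixed by
$\prod_iK_{\p_i}^\times$, and hence by $P_S$. As $H^2$ is the lowest cohomology
group of $D(V_\m)$, we obtain maps
\[
\Lambda^3P_S\otimes X\to H_3(P_S,H^2(\widehat E,V_\m))\to\HH_1(P_S,D(V_\m))\to\Tor(\A_\m).
\]
The assertion on $\kappa$ follows from $\ev(\chi\cup\one)=\chi$.
\end{proof}

Part (a) is a quantitative form of the criterion for the absence of
$\ell$-torsion in \cite[Proposition 3.5]{BO}. Parts (b) and (c) meet in the cyclic case.

\begin{corollary}\label{exponent}
Suppose that $E/E(\m)$ is cyclic, as it is when $K$ is quadratic, and put
$o_i=[E:E(\q_i)]$. The exponent of $\Tor(\A_\m)$ is the least common multiple of
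the numbers $\gcd(o_i,o_j,o_k)$, $i<j<k$.
\end{corollary}
\begin{proof}
For $s\le2$ the torsion is zero by (a) and (b). Otherwise fix $\ell$, and number
the $\q_i$ so that $v_\ell(o_1)\ge v_\ell(o_2)\ge\cdots$. Apply (b) to the pair
$(1,2)$, and (c) to the level $\q_1\q_2\q_3$.
\end{proof}

\section{The case of imaginary quadratic fields}

In this section $K$ is imaginary quadratic, so $E$ is cyclic of order $w\in\{2,4,6\}$.

\subsection{Statement of the results}

\begin{theorem}\label{global}
Evaluation at $0$ induces an isomorphism
\[
\Tor(\A)\simeq\bigoplus_{k\ge1}\Lambda^{2k+1}P\otimes\Z/w\Z ,
\]
and $G$ acts trivially on $\Tor(\A)$.
\end{theorem}

For $t\ge0$ put $\alpha(t)=\binom t3+\binom t5+\cdots$ and
$\beta(t)=\binom t2+\binom t4+\cdots$. For $t\ge1$ these numbers are $2^{t-1}-t$
and $2^{t-1}-1$.

\begin{theorem}\label{levels}
Let $\m$ be any nonzero integral ideal. Let $\ell\mid w$, let $w_\ell$ be the
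$\ell$-part of $w$, and let $\zeta_\ell\in K$ be a primitive $\ell$-th root of
unity. Let $t$ be the number of $i$ such that $\q_i\nmid1-\zeta_\ell$. Then
\[
\A_\m\{\ell\}\simeq(\Z/w_\ell\Z)^{\alpha(t)}\oplus(\Z/2\Z)^c .
\]
Here $c=0$, unless $\ell=2$ and some $\q_i$ satisfies $\q_i=\p_i^2=2\OO$. In that case:
\begin{itemize}
\item[(i)] If $K=\Q(\sqrt{-1})$, then $c=\beta(t)$.
\item[(ii)] Let $K\ne\Q(\sqrt{-1})$. If every element of $K^\times$ that is a unit
outside the odd primes dividing $\m$ is congruent to $1$ modulo $2$, then $c=0$.
Otherwise $c=\beta(t-1)$.
\end{itemize}
\end{theorem}

\begin{corollary}
If $\m\ne(1)$ is prime to $w$, then $\Tor(\A_\m)\simeq(\Z/w\Z)^{2^{s-1}-s}$.
For $s\ge3$, the bound of \cite[Corollaire 4.3]{BO} is therefore attained if and
only if $h=1$.
\end{corollary}

\subsection{Proofs of Theorems \ref{global} and \ref{levels}}

The module $C$ is the filtered union of those $V_\m$ for which $E(\q_i)=1$ for
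all $i$. By \eqref{local}, such a $V_\m$ is the direct sum of $\Z\one$ and of the
kernel of $\ev$, and this kernel is free over $\Z[E]$. So $\ev:D(C)\to D(\Z)$ is a
quasi-isomorphism. Now apply Proposition \ref{torsion}, \eqref{hyper} and
\eqref{kunneth}. The action of $G$ is trivial because $\ev$ is $J$-invariant.
This proves Theorem \ref{global}.

We turn to Theorem \ref{levels}, and begin with three reductions.

First, suppose that $\q_i=\p_i$ divides $\ell$. The trace for $U_{\m/\p_i}/U_\m$
maps $\A_\m$ into $\A_{\m/\p_i}$. By Theorem \ref{global} it acts on the torsion
as multiplication by $\mathrm N\p_i-1$, which is prime to $\ell$. So we may remove
$\p_i$ from $\m$ without changing $\A_\m\{\ell\}$ or $t$. After this, a factor
$\q_i$ divides $1-\zeta_\ell$ only if $\ell=2$ and $\q_i=\p^2=2\OO$. Put
$V=C_{\p,2}$ if there is such a factor, and $V=\Z$ if not.

Secondly, $C_\m$ is the direct sum of the translates $aV_\m$, where $a$ runs
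through the group generated by the $\pi_\q$, $\q\notin S$. The group $P$ permutes
them with stabilizer $P_S$, and translation commutes with $\ev$. By Shapiro's
lemma, Proposition \ref{torsion} and Theorem \ref{global}, $\Tor(\A_\m)$ is
isomorphic to the image of $\HH_1(P_S,D(V_\m))$ in $\HH_1(P,D(\Z))$. We may replace
the target by $\HH_1(P_S,D(\Z))$, since $P_S$ is a direct summand of $P$.

Thirdly, $E\{\ell\}$ embeds in $(\OO/\q_i)^\times$ when $\q_i\nmid1-\zeta_\ell$.
Evaluation at $0$ in these $t$ coordinates is an $E$-split surjection $V_\m\to V$.
By \eqref{local} its kernel is free over $\Z[E\{\ell\}]$. It therefore induces an
isomorphism on the $\ell$-parts of the groups $H^q(E,-)$, $q\ge1$.

Thus $\A_\m\{\ell\}$ is isomorphic to the $\ell$-part of the image of
\begin{equation}\label{image}
\ev:\HH_1(P_S,D(V))\longrightarrow\HH_1(P_S,D(\Z))
=\bigoplus_{k\ge1}\Lambda^{2k+1}P_S\otimes\Z/w\Z .
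\end{equation}
If $V=\Z$, then $P_S$ has rank $t$ and the theorem follows. Suppose that
$V=C_{\p,2}$. Write $P_S=\langle\pi\rangle\times P'$, where $v_\p(\pi)>0$ and
$P'=P_{S\setminus\{\p\}}$ has rank $t$. The group $Y=(\OO/2\OO)^\times$ has order $2$.

Let $K\ne\Q(\sqrt{-1})$. Since $2$ ramifies, $E=\{\pm1\}$, and this group acts
trivially on $V$. Hence $D(V)=V\otimes D(\Z)$. The complex $D(\Z)$ of free abelian
groups maps quasi-isomorphically to its cohomology. So \eqref{image} is isomorphic
to the sum over $k\ge1$ of the maps
\[
H_{2k+1}(P_S,V\otimes\mathbb F_2)\longrightarrow\Lambda^{2k+1}P_S\otimes\mathbb F_2 .
\]
By Lemma \ref{residue}, the image of this map has dimension $\binom t{2k+1}$ if
$P'\to Y$ is trivial, and $\binom t{2k+1}+\binom{t-1}{2k}$ otherwise. This proves (ii).

Let $K=\Q(\sqrt{-1})$. Choose for $P$ the group generated by $\pi=1+\sqrt{-1}$ and
by generators congruent to $1$ modulo $2$ of the odd primes. Then $P'$ acts
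trivially on $V$. As an $E$-module,
$V=\Z1_{\OO_\p}\oplus\bigoplus_{n\in\Z}\pi^n\Z[E/\pm1]$. Its odd cohomology
vanishes, and for $k\ge1$ we have
\[
H^{2k}(E,V)\simeq M:=(\Z/4\Z)\,1_{\OO_\p}\oplus\mathbb F_2[\pi^{\pm1}]\,1_{\OO_\p^\times},
\qquad(1-\pi)1_{\OO_\p}=1_{\OO_\p^\times}.
\]
The source of \eqref{image} is thus
\[
\bigoplus_{k\ge1}\Bigl(\Lambda^{2k+1}P'\otimes H_0(\langle\pi\rangle,M)\ \oplus\
\Lambda^{2k}P'\otimes H_1(\langle\pi\rangle,M)\Bigr),
\]
and the target is the same sum with $\Z/4\Z$ in place of $M$. The map on $H_0$ is
onto. An element $x1_{\OO_\p}+f1_{\OO_\p^\times}$ of $M$ is fixed by $\pi$ if and
only if $x+(1-\pi)f=0$ in $\mathbb F_2[\pi^{\pm1}]$, that is, $x$ is even and
$f=0$. So the map on $H_1$ has image $2\Z/4\Z$. This proves (i).\qed

\section{Construction of torsion when the unit group is infinite}

We suppose from now on that $E$ is infinite.

\begin{theorem}\label{summands}
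Every finite abelian group is a direct summand of $\A$. The subgroup
$\A^1=\bigcap_{n\ge1}n\A$ is a torsion group, and
$\A/\A^1\simeq\bigoplus_{n\ge0}(\Z/n\Z)^{(\mathbb N)}$.
\end{theorem}

With Proposition \ref{torsion} and Theorem \ref{global}, this gives the following.

\begin{corollary}
The universal ordinary distribution of a number field $K$ has $\ell$-torsion if
and only if $E\ne E^\ell$. It is torsion-free if and only if $K=\Q$.
\end{corollary}

For $\p\nmid\ell$, let $U'_\p$ be the prime-to-$\ell$ part of $\OO_\p^\times$. The
quotient $Y_\p=\OO_\p^\times/U'_\p$ is a finite cyclic $\ell$-group. Let
$X_\p\subset\Hom(E,\D)$ be the group of characters trivial on $E\cap U'_\p$.

\begin{lemma}\label{primes}
Let $\n$ be prime to $\ell$.
\begin{itemize}
\item[(a)] Let $\chi:E\to\D$ be injective on $E\{\ell\}$, and let
$u\in(\OO/\n)^\times$. There are infinitely many primes $\p=(\pi)$ with
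$\pi\in\Gamma$, $\pi\equiv u\bmod\n$ and $X_\p=\langle\chi\rangle$.
\item[(b)] Let $\varepsilon\in E$ have infinite order, and let $N\ge1$. Every
element of $G_\n$ that is trivial on $K_\n\cap K(\mu_{\ell^\infty})$ is the
Frobenius of infinitely many primes modulo which the order of $\varepsilon$ is
divisible by $\ell^N$.
\end{itemize}
\end{lemma}
\begin{proof}
We use the following theorem of Kummer theory (see \cite{PS}). If $L$ is a number
field and $E_0\subset L^\times$ is free of finite rank $r$, then
$n^r/[L(\mu_m,E_0^{1/n}):L(\mu_m)]$ is bounded independently of $n\mid m$.
Consequently there is a $c$ such that, for all $N$, every element of
$\ell^c\Hom(E_0,\mu_{\ell^N})$ is the Kummer character
$x\mapsto\gamma(x^{1/\ell^N})/x^{1/\ell^N}$ of an automorphism $\gamma$ fixing
$L(\mu_{\ell^\infty})$.

(a) Take $L=K_{(1)}$ and write $E=\Tor(E)\times E_0$. Choose
$\gamma_0\in\Gal(\overline K/L(\mu_{2\ell}))$ whose cyclotomic character $z$ is not
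$1$. Put $\gamma=\gamma_0^{\ell^k}$ and $N=v_\ell(z^{\ell^k}-1)=v_\ell(z-1)+k$. The
Kummer character $E\to\mu_{\ell^N}$ of $\gamma$ is injective on $E\{\ell\}$, where
it depends only on the action of $\gamma$ on $\mu_{\ell^\infty}$. Embed
$\mu_{\ell^N}$ in $\D$ so that it agrees with $\chi$ there. Its restriction to
$E_0$ lies in $\ell^k\Hom(E_0,\mu_{\ell^N})$, because $\ell^k$ divides
$(z^{\ell^k}-1)/(z-1)$. For $k$ large we may thus multiply $\gamma$ by an
automorphism fixing $L(\mu_{\ell^\infty})$ so that its Kummer character becomes $\chi$.

The extension $L'=L(\mu_{\ell^{N+1}},E^{1/\ell^N})$ of $K$ is unramified at the
primes dividing $\n$, so $L'\cap K_\n=L$. Choose $b\in\Gamma$ congruent to $u$
modulo $\n$. By Chebotarev's theorem, infinitely many $\p$ have Frobenius $\gamma$
on $L'$ and have the class of $(b)$ in $G_\n$. Such a prime has a generator as
required. Moreover $\ell^N\,\|\,\mathrm N\p-1$, and $\chi$ is the $\ell^N$-th power
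residue character at $\p$. Hence $X_\p=\langle\chi\rangle$.

(b) Take $L=K_\n$ and $E_0=\langle\varepsilon\rangle$. Extend the given element to
an automorphism $\gamma$ fixing $\mu_{\ell^\infty}$. After multiplying $\gamma$ by
an automorphism fixing $L(\mu_{\ell^\infty})$, we may assume that it moves
$\varepsilon^{1/\ell^{c+1}}$. Let $\p$ have Frobenius $\gamma$ on
$L(\mu_{\ell^{N+c}},\varepsilon^{1/\ell^{c+1}})$. Then $\ell^{N+c}$ divides
$\mathrm N\p-1$, and $\varepsilon$ is not an $\ell^{c+1}$-th power modulo $\p$.
\end{proof}

\begin{lemma}\label{constraint}
Let $\p\nmid\ell$, let $P'$ be the kernel of $v_\p$ on $P$, and let
$\lambda,\lambda'\in\Hom(P,\Z)$. Assume one of the following:
\begin{itemize}
\item[(a)] $P'\to Y_\p$ is trivial;
\item[(b)] some $b\in P'$ with $\lambda(b)=1$ generates $Y_\p$, and
$P'\cap\ker\lambda\to Y_\p$ is trivial.
\end{itemize}
Then $(v_\p\wedge\lambda\wedge\lambda')(\kappa(x))\in X_\p$ for all $x\in\A\{\ell\}$.
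\end{lemma}
\begin{proof}
Put $V=C_\p^{U'_\p}$ and $W=E\cap U'_\p$. Evaluation at $0$ in the coordinates other
than $\p$, followed by averaging over $U'_\p$, is a map $C\to V\otimes\Z_{(\ell)}$
compatible with $\ev$. As $W$ acts trivially on $V$, restriction of cochains gives
a map $D(C)\to V\otimes D_W(\Z_{(\ell)})$. Let $\varepsilon\in W$. Since $\D$ is
injective, evaluation at $\varepsilon$ on $H^2(\widehat W,\Z_{(\ell)})=\Hom(W,\D)$
is induced by a morphism from $D_W(\Z_{(\ell)})$ to $\D$ placed in degree $2$.
It follows that $\kappa(x)(\varepsilon)\in\Lambda^3P\otimes\D$ lies in the image of
$H_3(P,V\otimes\D)$. By Lemma \ref{residue} it is killed by
$v_\p\wedge\lambda\wedge\lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{summands}]
Fix $\ell$ and $n,k\ge1$. We show that $(\Z/\ell^n\Z)^k$ is a direct summand of
$\A\{\ell\}$. Let $\ell^r=\#E\{\ell\}$. We first choose a character $\chi$, a
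subgroup $X\subset\langle\chi\rangle$ of order $\ell^n$, a prime $\p_0$ and an
element $\pi_0\in\Gamma$. All primes chosen below are distinct and prime to $\ell$.

If $n\ge r$, let $\chi$ be a character of order $\ell^n$ that is injective on
$E\{\ell\}$. One exists because $E$ is infinite. Put $X=\langle\chi\rangle$, and
take $\p_0=(\pi_0)$ with $X_{\p_0}=X$ by Lemma \ref{primes}.

If $n<r$, then $K$ is totally imaginary and does not contain $\mu_{\ell^{r+1}}$.
So infinitely many primes $\p$ satisfy $\ell^r\,\|\,\mathrm N\p-1$. For these,
$E\{\ell\}\to Y_\p$ is bijective. Two of them, $\p_0$ and $\p_0'$, have the same
ideal class and the same group $X_\p=\langle\psi\rangle$. Let $\pi_0$ generate
$\p_0/\p_0'$. Choose a surjection $\xi:E\to\Z$, and put
$\chi=\psi+\ell^{n-r}\xi$. Then
$X=\langle\psi\rangle\cap\langle\chi\rangle=\langle\ell^{r-n}\psi\rangle$ has
order $\ell^n$.

In both cases, Lemma \ref{primes} provides primes $\p_i=(\pi_i)$ and
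$\p_i'=(b_i)$, for $1\le i\le k$, with the following properties:
$X_{\p_i}=X_{\p'_i}=\langle\chi\rangle$; the elements $\pi_i,b_i\in\Gamma$ are
congruent to $1$ modulo $\p_0$; and $b_i$ generates $Y_{\p_i}$. The ideals
$(\pi_0),(\pi_i),(b_i)$ are part of a basis of $\Gamma/E$ whose other members are
prime to $\p_0$. We may therefore choose $P$ to contain $\pi_0$ and all the $\pi_i$
and $b_i$. If $n<r$, we multiply the other basis elements by roots of unity so
that they are trivial in $Y_{\p_0}$. For each $i\ge1$ choose
$\lambda_i:P\to\Z$, with $\lambda_i(b_i)=1$, such that every $a\in P$ prime to
$\p_i$ equals $b_i^{\lambda_i(a)}$ in $Y_{\p_i}$.

Consider the homomorphism
$\phi_i=(v_{\p_0}\wedge v_{\p_i}\wedge\lambda_i)\circ\kappa$ on $\A\{\ell\}$. By
Lemma \ref{constraint}(b) at $\p_i$, its values lie in $\langle\chi\rangle$. If
$n<r$ they also lie in $\langle\psi\rangle$, by Lemma \ref{constraint}(a) at
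$\p_0$. So they always lie in $X$. On the other hand, $X\subset X_\p$ for every
chosen prime $\p$. Theorem \ref{bounds}(c) gives homomorphisms
$x_j:X\to\A\{\ell\}$ with
$\kappa(x_j(\chi'))=\pi_0\wedge\pi_j\wedge b_j\otimes\chi'$. Then $\phi_ix_j$ is
the identity for $i=j$ and is zero otherwise. So $X^k$ is a direct summand of
$\A\{\ell\}$.

By Proposition \ref{torsion}, $\A$ is the direct sum of the $\A\{\ell\}$ and of a
countable free group. The latter has infinite rank, since $\A_\m$ has rank
$\#G_\m$ \cite{Y}. This proves the first assertion, and shows that
$\A^1=\bigoplus_\ell\bigcap_n\ell^n\A\{\ell\}$. The group
$\A\{\ell\}/\A^1\{\ell\}$ is countable and has no nonzero element of infinite
height. By Pr\"ufer's theorem \cite{Ka} it is a direct sum of cyclic groups. It has
every $(\Z/\ell^n\Z)^k$ as a direct summand, so each $\Z/\ell^n\Z$ occurs
infinitely often.
\end{proof}

\section{The case of real quadratic and complex cubic fields}

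These are the fields for which $E=\langle\varepsilon\rangle$ is infinite cyclic.

\subsection{Statement of the result}

Fix $\ell$. Let $S_\ell$ be the set of primes above $\ell$, and let $L$ be the
largest subextension of $K_{(1)}/K$ in which they all split completely. Put
\[
g=\#S_\ell,\qquad F=L\cap K(\mu_{\ell^\infty}),\qquad
\delta=[L\cap K(\mu_{2\ell}):K].
\]
In $\Gal(K(\mu_{\ell^\infty})/K)\subset\Z_\ell^\times$, the inertia group of a
prime above $\ell$ has index at most the absolute ramification index of that
prime. So $\Phi=\Gal(F/K)$ has order at most $3$, and it is trivial if $\ell$ is
unramified in $K$.

\begin{theorem}\label{ulm}
Let $K$ be real quadratic or complex cubic. For every prime $\ell$,
\[
\A^1\{\ell\}\simeq\Hom\Bigl(\Lambda^3\bigl(\Z^g\oplus\Gal(L/F)\bigr),\ \Q_\ell/\Z_\ell\Bigr)^{\delta}.
\]
\end{theorem}

By Ulm's theorem \cite{Ka}, a countable abelian $\ell$-group is determined by its
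divisible part and the Ulm factors of its reduced part. So Theorems
\ref{summands} and \ref{ulm} determine $\A$ up to isomorphism. For instance, let
the narrow class number be $1$. If $K$ is real quadratic, then
$\A\simeq\bigoplus_{n\ge0}(\Z/n\Z)^{(\mathbb N)}$. If $K$ is complex cubic, there is
in addition one summand $\Q_\ell/\Z_\ell$ for each $\ell$ that splits completely in $K$.

\subsection{Proof of Theorem \ref{ulm}}

For a module $V$ let $V_E$ be its $E$-coinvariants, and put
$\cH(V)=V_E\otimes\D$. If $V$ is a filtered union of permutation modules of finite
rank, then $V_E$ is torsion-free and $V_E\otimes\Q=V^E\otimes\Q$ is a direct
summand of $V\otimes\Q$. Multiplication by $\varepsilon-1$ gives an exact sequence
$0\to C/C^E\to C\to C_E\to0$. Since $C$ is $\Z[P]$-free, we obtain
$\Tor(\A)=H_2(P,C_E)$, and then
\[
\A\{\ell\}=H_3(P,\cH(C)).
\]

Let $R$ be the set of primes that split completely in $F$. Let $R_N$ consist of
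$S_\ell$ and of the primes of $R$ modulo which the order of $\varepsilon$ is
divisible by $\ell^N$.

\begin{lemma}\label{facts}
\begin{itemize}
\item[(a)] Let $\n$ be prime to $\ell$. The primes of $R_N$ not dividing $\n$
generate $\Gal(K_\n/F)$, even after finitely many primes outside $S_\ell$ are removed.
\item[(b)] If $\q\in S_\ell$ and $f\in C$ vanishes wherever $x_\q=0$, then
$f\otimes d=0$ in $\cH(C)$ for all $d\in\D$.
\item[(c)] If $\q\in R_N$, if $f\in C^E$ is fixed by $\OO_\q^\times$ and if
$\ell^Nd=0$, then $K_\q^\times$ fixes $f\otimes d\in\cH(C)$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $F'=K_\n\cap K(\mu_{\ell^\infty})$. This field is unramified at all finite
primes, so it lies in $K_{(1)}$ and the primes of $S_\ell$ generate $\Gal(F'/F)$.
Lemma \ref{primes}(b) accounts for $\Gal(K_\n/F')$. This proves (a).

Let $B\subset K_\q^\times$ be compact and open, and let $f'$ be a function of the
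other coordinates. Suppose that a subgroup $W$ of finite index in $E$ fixes $B$
and $f'$. For large $e$, the group $W/(W\cap U_{\q^e})$ acts freely on
$B/(1+\q^e\OO_\q)$. So the class of $f'\otimes1_B$ in $C_E$ is divisible by the
order of this group. If $\q\in S_\ell$, the $\ell$-part of this order is unbounded
in $e$, which gives (b). For (c), note that $(1-\pi_\q)f$ is a sum of such
functions with $W=E$.
\end{proof}

Let $\psi$ be one of the $\delta$ characters of $\Gal(L\cap K(\mu_{2\ell})/K)$.
It takes values in $\Z_\ell^\times$. For each $\p$, consider the
$\OO_\p^\times$-invariant linear form $C_\p\to\Q_\ell$ that sends
$\pi_\p^n1_{\OO_\p}$ to $\psi(\sigma_\p)^n$. If $\psi(\sigma_\p)=1$ it is $\ev$.
Otherwise $\p\nmid\ell$, and either $\ell\nmid\mathrm N\p-1$, or $\ell=2$ and
$\mathrm N\p\equiv3\bmod4$. Its value
$(1-\psi(\sigma_\p))/\#(\OO/\p^e)^\times$ on $1_{1+\p^e\OO_\p}$ then lies in
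$\Z_\ell$. The products of these forms, one for each $\psi$, give a
$\Gamma$-invariant map $C\to\Z_\ell^\delta$, and hence a map
\[
\tau:\A\{\ell\}\longrightarrow\Lambda^3P\otimes\D^\delta .
\]
Let $\Omega$ be the subgroup of $\Lambda^3P_R\otimes\D$ killed by contraction with
$v_\p$ for all $\p\in R\setminus S_\ell$. We shall prove that $\tau$ maps
$\A^1\{\ell\}$ isomorphically onto $\Omega^\delta$.

Let us first compute $\Omega$. Suppose that $S_\ell\subset R'\subset R$ and that
$R'$ generates $\Gal(K_{(1)}/F)$. The valuations map $P_R$ onto
$\Z^{(R\setminus R')}$ with kernel $P_{R'}$. So $\Lambda^3P_{R'}\otimes\D$ is the
subgroup of $\Lambda^3P_R\otimes\D$ killed by the $v_\p$ with
$\p\in R\setminus R'$, and it contains $\Omega$. Take $R'$ finite. Then
$\Omega=\Hom(\Lambda^3\mathfrak X,\D)$, where $\mathfrak X$ is the cokernel of the
transpose of $P_{R'}\to\Z^{R'\setminus S_\ell}$. This last map has a kernel of rank
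$g$ and cokernel $\Gal(L/F)$. By the Smith normal form,
$\mathfrak X\simeq\Z^g\oplus\Gal(L/F)$, as the theorem requires.

Now let $Z$ be a finite subset of $R\setminus S_\ell$, and put $R'=R\setminus Z$.
Let $V$ be the restricted tensor product of the $C_\p$ with $\p\notin R'$. Let
$\rho:C\to V$ be evaluation at $0$ in the coordinates of $R'$, and let
$\iota:V\to C$ be the tensor product with the $1_{\OO_\q}$, $\q\in R'$. The map
$\tau$ factors through
\[
\rho:\A\{\ell\}\longrightarrow H_3(P,\cH(V)).
\]
In what follows, $\n$ runs through the ideals with no prime factor in $R'$.

\begin{lemma}\label{detect}
Let $x\in\A\{\ell\}$. If $Z$ is large enough and $\rho(x)=0$, then $x=0$.
\end{lemma}
\begin{proof}
The class $x$ comes from $H_3(P_S,\cH(V_\m))$ for some $\m$ divisible by $\ell$.
Take $Z$ so large that $S\cap R'=S_\ell$. By Lemma \ref{facts}(b), the natural map
$\cH(V_\m)\to\cH(C)$ equals $\iota\rho$.

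The module $\cH(V)$ is the filtered union of the images $M_{\n,N}$ of the groups
$V^{EU_\n}\otimes\ell^{-N}\Z/\Z$. Let $P^{(N)}$ be the group of elements of $P$
that are units at the primes of $R'\setminus R_N$. It contains $P_S$. By Lemma
\ref{facts}(c), the map $\iota:M_{\n,N}\to\cH(C)$ is $P^{(N)}$-equivariant. Since
$\rho(x)=0$, there are $M=M_{\n,N}$ and $z\in H_3(P_S,M)$ such that $\iota(z)$ has
image $x$ and $z$ vanishes in $H_3(P,M)$. It suffices to show that $z$ already
vanishes in $H_3(P^{(N)},M)$.

For each $\q\in R'\setminus S_\ell$, Lemma \ref{facts}(a) gives a fractional ideal
$\theta(\q)$, supported on $R_N\cap R'$, with the same class as $\q$ in $G_\n$. Let
$\theta$ fix all other primes, and extend it multiplicatively. For $a\in P$, the
ideal $\theta(a)/a$ has a generator in $\Gamma$ that is a unit outside $R'$ and is
congruent to $1$ modulo $\n$. So $\theta$ is a homomorphism $P\to P^{(N)}$, and
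$\theta(a)$ acts on $M$ as $a$ does. Hence $\theta$ induces a map
$H_3(P,M)\to H_3(P^{(N)},M)$. As $\theta$ is the identity on $P_S$, this map sends
the image of $z$ to the image of $z$, which is therefore zero.
\end{proof}

The module $V^U$ is the free abelian group on the fractional ideals prime to $R'$.
The group $P$ permutes them with stabilizer $P_{R'}$, and by Lemma \ref{facts}(a)
the set of orbits is $\Phi$. We obtain a map
\[
j:\Lambda^3P_{R'}\otimes\D[\Phi]=H_3(P,V^U\otimes\D)\longrightarrow H_3(P,\cH(V)).
\]
Let $Q_\n$ be the group of elements of $\Gamma$ that are units outside $R'$ and the
primes dividing $\n$. Put $J_\n=\prod_{\p^e\|\n}K_\p^\times/(1+\p^e\OO_\p)$. Lemma
\ref{facts}(a) and the identification $G_\n=J/\Gamma U_\n$ show that
\begin{equation}\label{dense}
\text{the image of }Q_\n\to J_\n\text{ is the kernel of the Artin map }J_\n\to\Phi .
\end{equation}
In particular each $u\in U$ acts on $V^{U_\n}$ as some element of $\Gamma$ does.
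Hence \emph{$U$ acts trivially on $H_*(P,V_E\otimes A)$} for every abelian group $A$.
Finally, since $F\subset K(\mu_{\ell^\infty})$ and $Z$ is finite, we can fix $c$
such that $v_\ell(\mathrm N\p-1)\le c$ for all $\p\notin R'$.

\begin{lemma}\label{bounded}
The cokernel of $j$ has finite exponent.
\end{lemma}
\begin{proof}
Since $U$ acts trivially on homology,
$H_3(P,V_E\otimes\Q_\ell)=H_3(P,V^U\otimes\Q_\ell)$. So it suffices to bound the
exponent of the torsion of $H_2(P,V_E\otimes\Z_\ell)$. The average over $E$,
multiplied by $\ell^c$, maps $V_E$ into $V\otimes\Z_\ell$. Thus multiplication by
$\ell^c$ on this homology group factors through
\[
H_2(\Gamma,V\otimes\Z_\ell)=\varinjlim_\n H_2(Q_\n,V_\n\otimes\Z_\ell).
\]
We bound the torsion of the groups on the right, uniformly in $\n$. We may replace
$\Z_\ell$ by the ring of integers $B$ of $\Q_\ell(\mu_6)$.

For $\p^e\|\n$, choose a free abelian group $Q_\p$ of finite rank mapping onto
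$K_\p^\times/(1+\p^e\OO_\p)$. Put $Q=\prod Q_\p$ and $Q^0=\ker(Q\to\Phi)$. By
\eqref{dense}, the free abelian groups $Q_\n$ and $Q^0$ have the same image in
$J_\n$. So $Q_\n\times Q^0$ is the product of either of them with a free abelian
group acting trivially on $V_\n$. It is therefore enough to bound the torsion of
$H_*(Q^0,V_\n\otimes B)$. By Shapiro's lemma this is a direct summand of
$H_*(Q,V_\n\otimes B[\Phi])$. Multiplication by $\#\Phi$ on $B[\Phi]$ factors
through the sum of the rank one modules $B(\psi)$, where $\psi$ runs through all
characters of $\Phi$.

The group $(\OO/\p^e)^\times$ acts trivially on the finitely generated $B$-module
$H_*(Q_\p,C_{\p,e}\otimes B(\psi))$. By taking the trace, multiplication by its
order factors through $H_*(Q_\p,\Z[K_\p^\times/\OO_\p^\times]\otimes B(\psi))$,
which is torsion-free by Shapiro's lemma. So the torsion of
$H_*(Q_\p,C_{\p,e}\otimes B(\psi))$ is killed by $\ell^c$. The K\"unneth sequences
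split over the principal ideal domain $B$. Hence the torsion of
$H_*(Q,V_\n\otimes B(\psi))$ is killed by $\ell^c$ as well.
\end{proof}

\begin{lemma}\label{kernel}
The map $H_3(P,\cH(V))\to\Lambda^3P\otimes\D^\delta$ through which $\tau$ factors
is injective on the image of $j$.
\end{lemma}
\begin{proof}
Its composite with $j$ is the tensor product of the inclusion
$\Lambda^3P_{R'}\subset\Lambda^3P$ and the surjection
$\D[\Phi]\to\D^\delta$ given by the $\delta$ characters. Let $f$ lie in the kernel
of this surjection, and let $\omega=a_1\wedge a_2\wedge a_3$ with $a_i\in P_{R'}$.
We must show that $j(\omega\otimes f)=0$. If $\ell\nmid\#\Phi$, then
$\delta=\#\Phi$ and $f=0$. So suppose that $\Phi=\langle\sigma\rangle$ has order
$\ell\in\{2,3\}$.

Let $\p_1,\dots,\p_k$ be distinct primes with Frobenius $\sigma$. Put
$Y=(\OO/\p_1\cdots\p_k)^\times$, and let $Y'$ be the subgroup generated by
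$\varepsilon,a_1,a_2,a_3$. Let $\varphi\in V$ be the characteristic function of the
integral points that reduce into $Y'$. It is fixed by $E$ and by the $a_i$, and
\begin{equation}\label{norm}
\prod_i(1-\pi_{\p_i})\,\one=\sum_{y\in Y/Y'}y\varphi .
\end{equation}
As $U$ acts trivially on homology, $j(\omega\otimes(1-\sigma)^kd)$ equals
$[Y:Y']\,\omega\otimes\varphi\otimes d$ for $d\in\D$. Translating by ideles, we get
\begin{equation}\label{kill}
j(\omega\otimes(1-\sigma)^kf')=0\quad\text{for all }f'\in\D[\Phi]\text{ with }[Y:Y']f'=0 .
\end{equation}

Suppose that $\delta=1$. Our kernel is then isomorphic to
$\Z[\zeta_\ell]\otimes\D$, on which $(1-\sigma)^{\ell-1}$ is $\ell$ times an
automorphism. Let $\ell^nf=0$, and take $k=(\ell-1)m$ with $m=n+4c$. We can write
$f=(1-\sigma)^kf'$ with $\ell^{n+m}f'=0$. Since $\delta=1$, the $\p_i$ can be chosen
to split in $K(\mu_{2\ell})$. Then $\ell^{2m}$ divides $\#Y$, while
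$v_\ell(\#Y')\le4c$. So \eqref{kill} applies.

The remaining case is $\ell=\delta=2$ and $F=K(\sqrt{-1})$. The kernel then has
order $2$ and is generated by $(1-\sigma)\frac12$. Take $k=1$, and let the
Frobenius of $\p_1$ in
$K(\sqrt{-1},\sqrt\varepsilon,\sqrt{a_1},\sqrt{a_2},\sqrt{a_3})$ be complex
conjugation at a real place of $K$. The totally positive elements $\varepsilon,a_i$
are then squares modulo $\p_1$. So $[Y:Y']$ is even, and \eqref{kill} applies again.
\end{proof}

We can now finish the proof. Let $x\in\A^1\{\ell\}$. By Lemma \ref{bounded},
$\rho(x)$ lies in the image of $j$ for every $Z$. So
$\tau(x)\in\Lambda^3P_{R\setminus Z}\otimes\D^\delta$ for every $Z$, that is,
$\tau(x)\in\Omega^\delta$. If $\tau(x)=0$, then $x=0$ by Lemmas \ref{kernel} and
\ref{detect}.

For surjectivity, Lemma \ref{facts}(c) allows us to define
\[
j_N:\Lambda^3P_{R_N}\otimes(\ell^{-N}\Z/\Z)[\Phi]\longrightarrow\A\{\ell\},\qquad
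\omega\otimes\phi d\longmapsto\omega\otimes a\one\otimes d,
\]
where $a$ is an idele with Artin symbol $\phi$. By Lemma \ref{facts}(a) and (c) the
choice of $a$ does not matter. The maps $j_N$ agree on the intersections of their
domains. Let $y\in\Omega^\delta$. For every $N$ it lies in
$\Lambda^3P_{R_N}\otimes\D^\delta$, so it has a lift
$y_N\in\Lambda^3P_{R_N}\otimes\D[\Phi]$.

Unless $\ell=\delta=2$, the surjection $\D[\Phi]\to\D^\delta$ splits, and we take
$y_N$ independent of $N$. If $\ell=\delta=2$ and $N\le N'$, then $y_N-y_{N'}$ is a
sum of terms $a_1\wedge a_2\wedge a_3\otimes(1-\sigma)\frac12$ with
$a_i\in P_{R_N}$. Choose $\p_1$ for such a term as in the last case of Lemma
\ref{kernel}. The element $\varphi\otimes\frac12$ is still fixed by the $a_i$, by
Lemma \ref{facts}(c). So \eqref{norm} shows that $\rho j_N$ kills this term for
every $Z$. By Lemma \ref{detect}, $j_N$ kills it.

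In all cases the $y_N$ are killed by a fixed power $\ell^n$, and $x=j_N(y_N)$ does
not depend on $N\ge n$. It is divisible by $\ell^{N-n}$ for every such $N$. Hence
$x\in\A^1\{\ell\}$, and $\tau(x)=y$.\qed

\end{document}
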